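# Sliding velocities and voltage gaps in a strongly coupled asymmetric SQUID array

Claude

*Autonomous unpublished manuscript*

## Abstract

Travelling fluxons of the damped and dc-driven discrete double sine-Gordon equation are constructed rigorously for large coupling $\kappa$. For every positive asymmetry the Hamiltonian lattice is shown to have exact radiationless fluxons. Their velocities obey an explicit quantization rule, and their number in a fixed range grows as $\sqrt\kappa$. The asymmetry needed for them to appear is of order $1/\kappa$. The current-voltage characteristic and its slope are derived with error bounds that remain valid down to zero damping. Below an explicit critical damping, an interval of linearly unstable fluxons opens under each sliding velocity. Both of its edges are found, and the upper one approaches the sliding velocity linearly in the damping.

## I. Introduction

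A kink that moves in a lattice normally radiates linear waves [1]. In some lattices the radiation vanishes at isolated *sliding* velocities. Explicit examples are known for specially designed potentials [2], while for other models the evidence is numerical or based on formal asymptotics [3,4].

Zolotaryuk and Starodub [5,6] found such velocities numerically in the discrete double sine-Gordon (DDbSG) equation, which describes an array of asymmetric SQUIDs. Their main observation was an inaccessible voltage interval on the current-voltage characteristic (CVC). Its upper edge approaches the sliding voltage as the damping decreases.

A mechanism for sliding was proposed by Alfimov, Medvedeva and Pelinovsky [7]; see also [8]. Two complex singularities of the continuum kink give interfering contributions to the radiation, which leads formally to a quantization rule. Baldomá, Guardia and Pelinovsky [9] proved this for a fourth-order ordinary differential equation and left advance-delay equations open. On the dissipative side, force-velocity curves can be computed for piecewise quadratic potentials [10]. For the sinusoidal potential, instability of their descending parts was found numerically in [11].

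The present work has two goals: (i) to prove the existence and quantization of sliding velocities in the DDbSG lattice itself; (ii) to derive its CVC at arbitrarily small damping, together with the threshold and the edges of the voltage gaps. The calculation is done in the wavenumber domain, an idea used formally by Akylas and Yang [12]. The resonance is removed by a scalar solvability condition in the spirit of Beale [13].

Section II introduces the model. Sliding velocities are treated in Sec. III and the CVC in Sec. IV. Section V summarizes the results and their limits.

## II. The model

We consider the infinite array

$$
\ddot\phi_n-\kappa(\phi_{n+1}-2\phi_n+\phi_{n-1})+V'(\phi_n)+\alpha\dot\phi_n=\gamma,\qquad
V'(\phi)=\frac{2}{1+2\eta}\Big(\eta\sin\phi+\sin\frac\phi2\Big).\tag{1}
$$

Here $\eta$ is the asymmetry, $\alpha\ge0$ the damping and $\gamma$ the bias. The voltage is proportional to the fluxon velocity $v$, so we identify the CVC with the relation between $\gamma$ and $v$. Put

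$$
\varepsilon=\kappa^{-1/2},\qquad c=\varepsilon v,\qquad w=\sqrt{1-c^2},\qquad \sinh R=\sqrt{2\eta}.
$$

A travelling wave $\phi_n=\phi(x)$, $x=\varepsilon(n+vt)$, satisfies

$$
c^2\phi''-\Delta\phi+\alpha c\phi'+V'(\phi)=\gamma,\qquad
\Delta\phi=\frac{\phi(x+\varepsilon)-2\phi(x)+\phi(x-\varepsilon)}{\varepsilon^2}.\tag{2}
$$

We write $f(x)=\int\hat f(k)e^{ikx}dk$ and $(f,g)=\int fg\,dx$. The operator $\mathcal D=1+c^2\partial_x^2-\Delta$ has the symbol

$$
D(k)=1+k^2\mu(\varepsilon k),\qquad \mu(q)=\frac{4\sin^2(q/2)}{q^2}-c^2 .
$$

Let $c_*=\max_{q\ge2\pi}2|\sin(q/2)|/q\approx0.217$, and fix any interval $I=[c_a,c_b]\subset(c_*,1)$ with $c_a<c_b$. For $c\in I$ the function $\mu$ has a single positive zero $q_0(c)\in(0,2\pi)$. Define

$$
h=-\tfrac12q_0\mu'(q_0)=c\,[c-\cos(q_0/2)]>0,\qquad \tau(c)=\sqrt\kappa\,w\,q_0 .
$$

The function $\tau$ is decreasing, with $|\tau'|=\sqrt\kappa\,cq_0(1/w+w/h)$.

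Throughout, $c\in I$, $0\le\eta\le\eta_1$ with arbitrary fixed $\eta_1>0$, and $\varepsilon$ is small. Constants $C$ depend only on $I$ and $\eta_1$.

## III. The Hamiltonian limit

### A. The continuum limit

For $\varepsilon=\alpha=\gamma=0$, Eq. (2) becomes $w^2\phi''=V'(\phi)$, with the kink

$$
\phi_0=2\pi+4\arctan\frac{\sinh(x/w)}{\cosh R}.
$$

Fix a sufficiently small $\delta>0$. By a **fluxon** we mean a solution of (2) of the form $\phi_0+s+y$, where $s$ is a constant and

$$
|s|+\sup|y|\le\delta,\qquad e^{-x/8}y\in L^2,\qquad (y,\phi_0')=0 .
$$

Thus it has no radiation ahead ($x\to-\infty$), it may have a wake behind, and $\gamma=V'(s)$. The last condition fixes its position. A velocity is **sliding** if a fluxon exists with $\alpha=\gamma=0$.

Several transforms will be needed. Set $Q=V''(\phi_0)-1$ and

$$
B_1=\frac{e^{i\phi_0/2}-1}{1+2\eta},\qquad B_2=\frac{\eta(e^{i\phi_0}-1)}{1+2\eta},\qquad \tilde B_{1,2}(x)=B_{1,2}(-x).
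$$

Then

$$
V'(\phi_0+u)=V'(u)-i\big(B_1e^{iu/2}+B_2e^{iu}\big)+i\big(\tilde B_1e^{-iu/2}+\tilde B_2e^{-iu}\big).\tag{3}
$$

We have $e^{i\phi_0/2}-1=-2\cosh R/[\cosh R+\cosh(x/w-i\pi/2)]$ and

$$
\int\frac{e^{-ik\xi}\,d\xi}{\cosh R+\cosh\xi}=\frac{2\pi\sin Rk}{\sinh R\,\sinh\pi k}.
$$

Put $a=\pi w/2$, $r=Rw$, $\vartheta=2R/\sinh2R\in(0,1]$ and $\sigma=\vartheta\sin(rk)/r$. This integral and its derivative in $R$ give

$$
\hat B_1=-\frac{2w^2\sigma\,e^{ak}}{\sinh2ak},\qquad
\hat B_2=-\frac{2w^2(k\cos rk-\sigma)e^{ak}}{\sinh2ak},
$$

$$
\hat Q=-\frac{2w^2(k\cos rk-\sigma/2)}{\sinh ak},\qquad
\widehat{\phi_0'}=\frac{2\cos rk}{\cosh ak}.\tag{4}
$$

### B. The radiation amplitude. Sliding velocities

The strength of the radiation is set by one number $S(c)$, the Stokes constant. Write $f\star g=\int_0^qf(q-q')g(q')dq'$, and let $U=O(q)$ solve

$$
q^2\mu\,U=2q(w^2-\mu)+2w^2\sum_{p\ge1}\frac{q\star U^{\star p}}{p!},\qquad 0<q<q_0 .\tag{5}
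$$

Near $q=0$ this is a contraction in the norm $\sup|U|/q$, with constant $\frac13+O(q^2)$, and it preserves $U\ge0$. If $U$ is known on $[0,q_1]$, then on $[q_1,\min(2q_1,q_0))$ Eq. (5) is a linear Volterra equation for $\mu U$. Its kernel is nonnegative and is $O((q-q')/\mu(q'))$, hence bounded. So $U$ exists, is unique, depends continuously on $c$, and satisfies $0\le U\le Cq/(q_0-q)$.

In the integral $q\star U^{\star p}$ at most one argument of $U$ exceeds $q_0/2$, and its pole is cancelled by the linear factor. The integrand is therefore bounded by $C^p$, even at $q=q_0$. Consequently

$$
S(c)=q_0+\sum_{p\ge1}\frac{(q\star U^{\star p})(q_0)}{p!}
$$

is finite, continuous and independent of $\eta$. Since $S\ge q_0$, it never vanishes. Define

$$
\bar A(c)=4\sqrt\kappa\,w^2S\,e^{-\pi\tau/2}.
$$

**Result 1. Quantization of the sliding velocities.** *For large $\kappa$ the sliding velocities in $I$ are exactly the zeros of a real-analytic function $A(c)$. The corresponding fluxons tend exponentially to $0$ and $4\pi$. For fixed $\eta>0$ and $\kappa\to\infty$, uniformly on $I$,*

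$$
A=\bar A\,[\cos R\tau+o(1)],\qquad
\partial_cA=\bar A\,|\tau'|\Big[\frac\pi2\cos R\tau+R\sin R\tau+o(1)\Big].\tag{6}
$$

*Hence the zeros $c_j$ are simple and satisfy*

$$
\sqrt{\kappa(1-c_j^2)}\;q_0(c_j)\,\operatorname{arsinh}\sqrt{2\eta}=\pi\big(j+\tfrac12\big)+o(1),\qquad j\in\mathbb Z .\tag{7}
$$

*Their number is $R[\tau(c_a)-\tau(c_b)]/\pi+O(1)$.*

*Moreover, there are constants $C_\pm>0$ such that, for large $\kappa$, the interval $I$ contains no sliding velocity if $\eta\le C_-/\kappa$, and at least one if $C_+/\kappa\le\eta\le\eta_1$.*

Here we construct $A$, show that each of its zeros gives an exact kink, and find its asymptotics. The absence of other sliding velocities follows from Eq. (18) below.

#### 1. Reduction to a fixed point

Fix $c_0\in I$ and put $K=q_0(c_0)/\varepsilon$ and $a_0=a(c_0)$. We allow complex $c$ in the disc $|c-c_0|\le b\varepsilon$, with $b$ small. Write $\langle k\rangle=1+|k|$.

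In the strip $|\operatorname{Im}k|\le\frac12$ the symbol $D$ has exactly two zeros $\pm k_0$. They are simple, $k_0=q_0(c)/\varepsilon+O(\varepsilon)$, and $|k_0-K|\le\frac18$. At distance at least $\frac1{10}$ from them,

$$
|D(k)|\ge \frac{d(\operatorname{Re}k)}{C},\qquad
d(k)=\frac{\langle k\rangle^2\langle|k|-K\rangle}{K+|k|}\ge\frac{\langle k\rangle}2 .\tag{8}
$$

Indeed, $D\to1+w^2k^2$ for bounded $k$. For large $k$ the term $k^2\mu(\varepsilon k)$ has size $d$ away from its simple zeros, so Rouché's theorem applies.

Let $g$ be the odd wave packet with

$$
\hat g(k)=i\,\frac{e^{-(k-k_0)^2}-e^{-(k+k_0)^2}}{1-e^{-4k_0^2}},\qquad \hat g(k_0)=i .
$$

We seek a number $A$ and an odd localized $u$ such that $\phi_*=\phi_0+u$ solves

$$
c^2\phi_*''-\Delta\phi_*+V'(\phi_*)=Ag .\tag{9}
$$

Equivalently, $\mathcal Du=Ag-F$ with

$$
F=f+Qu+N(u),\qquad f=\phi_0''-\Delta\phi_0,\qquad N(u)=\sum_{p\ge2}V^{(p+1)}(\phi_0)\frac{u^p}{p!}.\tag{10}
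$$

We take $F$ as the unknown and set

$$
A=-i\hat F(k_0),\qquad \hat u=(A\hat g-\hat F)/D .\tag{11}
$$

This choice of $A$ removes both poles of $\hat u$.

By (4) there is a constant $C_0$ such that, for $|\operatorname{Im}k|\le\frac34$ and for real $l$,

$$
|\hat B(k)|\le C\langle k\rangle e^{-(a_0-C_0\varepsilon)|k|},\qquad
|\hat Q(l)|\le\Big(\frac{16}3|w|^2|l|+C\Big)e^{-(a_0-C_0\varepsilon)|l|}.\tag{12}
$$

Here $B$ stands for any of $B_{1,2}$, $\tilde B_{1,2}$, $Q$. The constant $16/3$ is essential. It comes from

$$
\Big|\cos\xi-\frac{\vartheta\sin\xi}{2\xi}\Big|\le\frac43\,e^{|\operatorname{Im}\xi|}.
$$

For real $\xi$ the left side is at most $1$ if $|\xi|\le\pi/2$, and at most $1+1/\pi$ otherwise. The Phragmén–Lindelöf principle extends the bound to complex $\xi$.

For $1\le\Lambda\le\varepsilon^{-1/2}$ define

$$
\tilde a=a_0-(C_0+\Lambda)\varepsilon,\quad k_*=\min(|k|,K),\quad
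\omega(k)=\langle k_*\rangle^3e^{-\tilde ak_*},\quad m=\omega/d .
$$

We work in the Banach space of odd $\hat F$, continuous in $|\operatorname{Im}k|\le\frac12$ and holomorphic inside, with the norm $\|F\|_\omega=\sup|\hat F(k)|/\omega(\operatorname{Re}k)$. From (4) we get $\|f\|_\omega\le C\varepsilon^2$. From (8) and the maximum principle near $\pm k_0$ we get $|\hat u|\le C\|F\|_\omega\,m$.

#### 2. Solution of the fixed point problem

*Convolution estimates.* We claim that

$$
m*m\le C\omega,\qquad \omega*m\le CK^2\omega,\qquad
|\hat B|*\omega\le\frac{C\omega}{(\Lambda\varepsilon)^2},\qquad
|\hat B|*m\le\frac{C\omega}{1+\Lambda\varepsilon k_*}.\tag{13}
$$

Let $k\ge0$. Call the integration variable $l$ *inner* if $|l|<k_*$ and $|k-l|<k_*$, and *outer* otherwise.

In the outer region one factor has an argument of modulus at least $k_*$. There $\omega\le C\omega(k)$, while $m$ and $|\hat B|$ are at most $C\omega(k)/\langle k_*\rangle$. The integrals $\int m$, $\int|\hat B|$ and $\int_{-K}^K\omega$ are bounded. So the outer contribution is at most $C\omega/\langle k_*\rangle$ in the first and last convolutions, and at most $C\omega$ in the other two.

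The inner region has length at most $k_*$, and both $l$ and $k-l$ are positive in it. There $K\langle k-l\rangle/\langle K-l\rangle\le\langle k_*\rangle\langle k-k_*\rangle$, and hence

$$
\langle k-l\rangle\,m(l)\le2\langle k_*\rangle\langle k-k_*\rangle\langle l\rangle e^{-\tilde al}.\tag{14}
$$

Multiplying (14) by its counterpart with $l$ and $k-l$ exchanged gives the first estimate in (13). Direct use of (14) gives the second and fourth. In the third and fourth we also integrate the spare factor $e^{-\Lambda\varepsilon(k-l)}$ supplied by (12). Powers of $\langle k-k_*\rangle$ are absorbed by $e^{-\tilde a(k-k_*)}$. This proves (13).

*The linear part.* Let $\mathcal TF=Qu$. We compute $\hat Q*\hat u$ with $\hat u$ on the horizontal line through $k$, so that $\hat Q$ has a real argument. For $0\le\operatorname{Re}l\le\delta_1K$, with $\delta_1$ small,

$$
|\hat u(l)|\le\|F\|_\omega\big[(1+C\delta_1^2)|w|^{-2}\operatorname{Re}l+C\big]e^{-\tilde a\operatorname{Re}l}.
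$$

Since $\frac{16}3\int_0^k(k-l)\,l\,dl=\frac89k^3$, we obtain

$$
|\widehat{\mathcal TF}(k)|\le\Big(\frac89+C\delta_1^2+\frac C{\langle k\rangle}\Big)\omega\,\|F\|_\omega,
\qquad|\operatorname{Re}k|\le\delta_1K .
$$

For $|\operatorname{Re}k|\ge\delta_1K$ the last estimate in (13) gives the factor $C/(\Lambda\delta_1)$ instead. Thus there are constants $k_1$ and $\Lambda_0$ such that

$$
|\widehat{\mathcal TF}(k)|\le0.9\,\omega\,\|F\|_\omega\qquad
\text{for }|\operatorname{Re}k|\ge k_1,\ \Lambda\ge\Lambda_0 .\tag{15}
$$

The transform $\widehat{\mathcal TF}$ is also holomorphic and bounded by $C\|F\|_\omega$ in the wider strip $|\operatorname{Im}k|<\frac34$. At fixed $\varepsilon$ it is $O(k^{-2})\|F\|_\omega$ at infinity. By Montel's theorem $\mathcal T$ is compact.

It follows that $\|(1-\mathcal T)^{-1}\|\le C$ for small $\varepsilon$, uniformly in $\Lambda_0\le\Lambda\le\varepsilon^{-1/2}$. Otherwise there would be a sequence with $\varepsilon\to0$, convergent $c$ and $\eta$, $\|F\|_\omega=1$ and $\|F-\mathcal TF\|_\omega\to0$. By (15) and Montel's theorem, a subsequence of $\hat F$ converges locally uniformly to a nonzero limit. The bound $|\hat u|\le Cm$ gives convergence of $\hat u$ in $L^1$. The limit $u$ is a nonzero, odd, decaying solution of $w^2u''=V''(\phi_0)u$. But every decaying solution is a multiple of the even function $\phi_0'$, a contradiction.

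*The nonlinear part.* On the ball $\|F\|_\omega\le L\varepsilon^2$, the first two estimates in (13) give

$$
|\widehat{u^p}|\le(CL)^p\varepsilon^4\omega,\qquad p\ge2 .
$$

By (3), each $V^{(p+1)}(\phi_0)$ is a combination of $1$, $B_{1,2}$ and $\tilde B_{1,2}$ with bounded coefficients. The third estimate in (13) then gives $\|N\|_\omega\le C_L\Lambda^{-2}\varepsilon^2$, with Lipschitz constant $C_L\Lambda^{-2}$. We choose first $L$ and then $\Lambda$ large, both independent of $\varepsilon$. The map $F\mapsto(1-\mathcal T)^{-1}(f+N)$ is then a contraction of the ball.

Its fixed point is holomorphic in $c$ and real for real $c$. It does not depend on $c_0$: the norms for overlapping discs are equivalent uniformly in $\varepsilon$ and $\Lambda$, and uniqueness holds in the correspondingly larger ball when $\Lambda$ is large.

Plancherel's theorem on $\operatorname{Im}k=\pm\frac12$ bounds $e^{|x|/2}u$ in $H^1$. Each use of (10), (11) and (8) gains one more derivative. Adding Cauchy's estimate in $c$, we find for every $p\ge0$

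$$
\big\|e^{|x|/2}\partial_x^pu\big\|_{L^2}+\varepsilon\big\|e^{|x|/2}\partial_c\partial_x^pu\big\|_{L^2}\le C_p\varepsilon^2,
\qquad |A|+\varepsilon|\partial_cA|\le C\bar A .\tag{16}
$$

In particular, $\phi_*$ is an exact, exponentially localized kink whenever $A=0$.

#### 3. Asymptotics of the amplitude

Let $c=c_0$ be real and put $\rho=r/\varepsilon$. Consider any sequence with $\varepsilon\to0$ and convergent $c$, along which either $\rho\to\infty$ or $\rho\to0$. For $0\le q=\varepsilon k\le q_0$ set

$$
Z(q)=i\varepsilon^{-1}e^{ak}\hat u(k),\qquad Y(q)=-i\varepsilon e^{ak}\hat F(k).
$$

The bounds above give $|Z|\le C(q+\varepsilon)/(q_0-q+\varepsilon)$. For fixed $q\in(0,q_0)$, Eq. (11) reads $q^2\mu Z=Y+o(1)$.

In these variables every outer contribution is $O(\varepsilon)$, and $\int|Z|=O(|\ln\varepsilon|)$. Therefore, for each $p\ge2$, the function $\varepsilon^{-1}e^{ak}\widehat{(iu)^p}$ equals $Z^{\star p}+o(1)$ uniformly. It is also bounded by $C^p$.

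Now insert (3) and (4) into (10). The term $V'(u)-u$ contributes $O(\varepsilon)$ to $Y$. So do the terms with $\tilde B_{1,2}$, and so does the replacement of $e^{ak}/\sinh2ak$ by $2e^{-ak}$, because the kernels involved are integrable against $e^{ak}$ on $k>0$. What remains is, uniformly on $[0,q_0]$,

$$
Y=4q(w^2-\mu)\cos\rho q+4w^2\sum_{p\ge1}\frac{b_p\star Z^{\star p}}{p!}+o(1),\qquad
b_p=q\cos\rho q-(1-2^{-p})\,\vartheta\,\frac{\sin\rho q}{\rho}.\tag{17}
$$

Here $|b_1|\le4q/3$ and $|b_p|\le2q$. As for Eq. (5), the integrand of the $p$th term is bounded by $C^p$.

Put $Z_0=2U\cos\rho q$. In both limits,

$$
b_p\star Z_0^{\star p}=(q\star U^{\star p})\cos\rho q+o(1).
$$

For $\rho\to\infty$ this follows by expanding the product of cosines and applying the Riemann–Lebesgue lemma. For $\rho\to0$ it follows from $b_p\to2^{-p}q$. By (5), $Z_0$ thus satisfies the same equation as $Z$, up to $o(1)$.

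Let $E(q)=\limsup|Z-Z_0|$. On any $[0,q_1]$ with $q_1<q_0$ we have $E\le Cq$, and Fatou's lemma gives

$$
q^2\mu(q)E(q)\le w^2\int_0^q\Big[\frac{16}3(q-q')+C(q-q')^3\Big]E(q')\,dq' ,
$$

with $C$ now depending on $q_1$. For small $q_1$ this implies $\sup E/q\le(\frac89+Cq_1^2)\sup E/q$, so $E=0$ near the origin. Gronwall's inequality then gives $E=0$ on $(0,q_0)$.

Dominated convergence in (17) now yields $Y(q_0)=4w^2S\cos\rho q_0+o(1)$, where $\rho q_0=R\tau$. Since $k_0-K=O(\varepsilon)$, Cauchy's estimate gives $A=\varepsilon^{-1}e^{-aK}[Y(q_0)+O(\varepsilon)]$. This is the first formula in (6), valid in both limits of $\rho$.

For fixed $\eta>0$ consider

$$
\frac{A(c)}{\bar A(c_0)}-e^{-\pi[\tau(c)-\tau(c_0)]/2}\cos R\tau(c)
$$

as a function of $(c-c_0)/\varepsilon$. It is holomorphic and bounded in a fixed disc, and it tends to zero on the real diameter. By Vitali's theorem its derivative tends to zero, which is the second formula in (6). Equation (7) and the count of zeros follow.

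Finally, $\rho^2$ is comparable to $\eta\kappa$. If $\eta\kappa\to0$, then $A/\bar A\to1$ on $I$. If $\eta\kappa\to\infty$, then $R\tau$ sweeps an interval of unbounded length and $A$ changes sign. This gives the constants $C_\pm$.

## IV. The current-voltage characteristics

### A. The continuum limit

One has $(\phi_0',\phi_0')=16\Phi/w$ with $\Phi=1+2R/\sinh2R$. The power balance method [14] therefore gives the monotonic CVC $\gamma=4\Phi\alpha c/(\pi w)$, as found in [5]. The lattice adds a term that survives at $\alpha=0$.

### B. The discrete array

**Result 2. The CVC down to zero damping.** *There are $\alpha_0,\kappa_0>0$ with the following property. For $\kappa\ge\kappa_0$, $0\le\alpha\le\alpha_0$ and $c\in I$, there is exactly one bias $\gamma$ for which a fluxon exists. This fluxon is unique, $\gamma$ is continuously differentiable in $c$, and*

$$
\gamma=\frac{4\Phi\alpha c}{\pi w}\,[1+O(\alpha+\varepsilon)]+\frac{\pi A^2}{2h}\,[1+O(\varepsilon)],\tag{18}
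$$

$$
\partial_c\gamma=\frac{4\Phi\alpha}{\pi w^3}\,[1+O(\alpha+\varepsilon)]+\frac{\pi A}{h}\,[\partial_cA+O(\bar A)].\tag{19}
$$

Both errors in (18) are relative. At $\alpha=0$ the bias therefore vanishes if and only if $A=0$, which completes Result 1.

#### 1. Existence of the fluxon

Now $c=c_0$ is real and $\|f\|=\|e^{-x/8}f\|_{L^2}$. In this norm $\mathcal D^{-1}$ is the multiplier $1/D$ on the line $\operatorname{Im}k=-\frac18$. By (8), $\mathcal D^{-1}$ and $\partial_x\mathcal D^{-1}$ are uniformly bounded, $\mathcal D^{-1}\to(1-w^2\partial_x^2)^{-1}$ in norm, and $\|\mathcal D^{-1}g\|\le C\varepsilon$.

The linear problem for a function $z$ and a number $s$,

$$
\mathcal Dz+Q(z+s)=f_0,\qquad(z,\phi_0')=\ell,\tag{20}
$$

has a unique solution, with

$$
|s|+\|z\|\le C(\|\mathcal D^{-1}f_0\|+|\ell|),\qquad\|z'\|\le C(\|f_0\|+|\ell|).\tag{21}
$$

To see this, apply $\mathcal D^{-1}$ and first let $\varepsilon=0$. The problem is then Fredholm of index zero. For zero data, pairing (20) with $\phi_0'$ gives $s(Q,\phi_0')=-4\pi s=0$. Then $z$ is a multiple of $\phi_0'$, so $z=0$. A Neumann series extends the result to small $\varepsilon$. It also allows additional terms: a small multiple of $z'$, the product of $z$ with a small bounded function, and the product of $s$ with a function of small norm.

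Substituting $\phi=\phi_*+s+z$ and $\gamma=V'(s)$ into (2) gives

$$
\mathcal Dz+Q(z+s)+\alpha cz'+\mathcal N=-Ag-\alpha c\phi_*',\qquad(z,\phi_0')=0,\tag{22}
$$

where $\mathcal N=V'(\phi_*+s+z)-V'(\phi_*)-V'(s)-z-Q(z+s)$.

Inside $\mathcal N$, truncate the values of $z$ to $[-2\delta,2\delta]$. Then $\|\mathcal N\|\le C(\delta+\varepsilon^2)(|s|+\|z\|)$ for $|s|\le\delta$, and the Lipschitz constant on $|s|+\|z\|\le\delta$ is $O(\delta+\varepsilon^2)$. By (21) and the contraction principle, the truncated problem has exactly one solution with $|s|\le\delta$. It satisfies

$$
|s|+\|z\|\le C(\alpha+\varepsilon|A|),\qquad\|z'\|\le C(\alpha+|A|).\tag{23}
$$

Every fluxon solves the truncated problem, which proves uniqueness. For existence we must show that $z$ stays small far behind the kink, where the weighted norm gives no control.

Write (22) as $(\mathcal D+\alpha c\partial_x)z=f_1$. For small $\varepsilon$ and $\alpha$ we have $\sup|f_1|\le C\delta^2$. In $|\operatorname{Im}k|\le\frac18$ the symbol $D_\alpha=D+i\alpha ck$ has only the zeros $k_\alpha=k_0+O(\alpha)$ and $-\bar k_\alpha$. Subtract from $1/D_\alpha$ the term

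$$
\frac{e^{-(k-k_\alpha)^2}}{D_\alpha'(k_\alpha)(k-k_\alpha)}
$$

and the analogous term at $-\bar k_\alpha$. The remainder is holomorphic and $O(1/d)$ in this strip. Since $\langle k\rangle/d$ is bounded in $L^2$, the kernel of the remainder and its derivative are bounded in $L^1$. Also $1/D_\alpha'(k_\alpha)=O(\varepsilon)$. Therefore

$$
z=z_1+\operatorname{Re}\zeta,\qquad|z_1|+|z_1'|\le C\delta^2,\qquad
|\zeta'-ik_\alpha\zeta|\le C\varepsilon,\qquad\zeta(-\infty)=0 .
$$

Let $\nabla\phi=[\phi(x+\varepsilon)-\phi(x)]/\varepsilon$ and

$$
\mathcal H(x)=\frac{c^2\phi'^2+(\nabla\phi)^2}2-\frac1\varepsilon\int_{x-\varepsilon}^x\nabla\phi(\xi)\,\phi'(\xi+\varepsilon)\,d\xi+V(\phi)-\gamma\phi .
$$

Differentiation shows that $\mathcal H'=-\alpha c\phi'^2$ wherever (2) holds. If $\phi'$ is a harmonic wave with amplitude $P$ and wavenumber $K$, the quadratic part of $\mathcal H$ equals $hP^2/2$.

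Suppose that $|\zeta|$ first reaches $\delta/4$ at $x_1$. Then (2) holds for $x\le x_1$, so $\mathcal H(x_1)\le\mathcal H(-\infty)\le C$. On the other hand, for $|x-x_1|\le\varepsilon$,

$$
\phi'=\operatorname{Re}\big[iK\zeta(x_1)e^{iK(x-x_1)}\big]+O(1).
$$

Hence $\mathcal H(x_1)\ge hK^2\delta^2/32-CK$, which is impossible for small $\varepsilon$. So $|z|\le\delta/2$ everywhere, and $\phi$ is a fluxon.

If $\alpha>0$, boundedness of $\mathcal H$ gives $\phi'\in L^2$. The higher derivatives are bounded by (2). Thus $\phi',\phi''\to0$ and $\phi\to4\pi+s$ as $x\to+\infty$.

#### 2. The power balance

Differentiating (9) gives $[\mathcal D-1+V''(\phi_*)]\phi_*'=Ag'$. Pair (2) with $\phi_*'$ and use $(g,\phi_*')=0$, which holds by parity. This yields the exact identity

$$
4\pi\gamma=\alpha c(\phi_*',\phi_*')+A(z,g')-\alpha c(z,\phi_*'')+(\mathcal R,\phi_*'),\tag{24}
$$

where $\mathcal R=V'(\phi)-V'(\phi_*)-V''(\phi_*)(s+z)$. By (23), the last two terms are $O(\alpha^2+\varepsilon^2A^2)$.

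Next, $z=-A\mathcal D^{-1}g+\mathcal D^{-1}f_2$ with

$$
f_2=-\alpha c\phi'-V'(\phi)+V'(\phi_*)+V'(s)+z,\qquad\|f_2\|\le C(\alpha+\varepsilon|A|).
$$

Thus $(z,g')=-A(\mathcal D^{-1}g,g')+(f_2,G)$, where $G$ is the transpose of $\mathcal D^{-1}$ applied to $g'$. In the dual weighted norm, $G=O(1)$, while $G'$ and $\partial_cG$ are $O(1/\varepsilon)$.

The leading term is an integral of an odd function, so it is given by half the residues:

$$
(\mathcal D^{-1}g,g')=2\pi\int_{\operatorname{Im}k=-1/8}\frac{ik\,\hat g^2}{D}\,dk
=\frac{4\pi^2k_0}{D'(k_0)}=-\frac{2\pi^2}h+O(\varepsilon^2).
$$

Its derivative in $c$ is bounded. Substitution into (24), with (16), proves (18).

Difference quotients of $(z,s)$ in $c$ solve perturbed problems of the form (20). By (21) and dominated convergence, they converge to the solution $(z_c,s_c)$ of

$$
\begin{aligned}
&[\mathcal D-1+V''(\phi)+\alpha c\partial_x]z_c+[V''(\phi)-V''(s)]s_c\\
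&\qquad=-2cz''-\alpha z'-[V''(\phi)-V''(\phi_*)]\partial_c\phi_*-\partial_c(Ag+\alpha c\phi_*'),
\end{aligned}
$$

with $(z_c,\phi_0')=-(z,\partial_c\phi_0')$. The same argument shows that this solution is continuous in $c$. Since $\|\mathcal D^{-1}z''\|\le C\|z'\|$ and $\|\mathcal D^{-1}\partial_cg\|\le C$, we have

$$
|s_c|+\|z_c\|\le C(\alpha+\bar A).
$$

Now differentiate (24). The last two terms contribute $O[(\alpha+\varepsilon|A|)(\alpha+\bar A)]$. The term $A(f_2,G)$ contributes $O(\alpha\bar A/\varepsilon+|A|\bar A)$, after one integration by parts in $(\alpha z_c',G)$. The first term gives $16\Phi\alpha w^{-3}[1+O(\varepsilon)]$ by (16). Since $\bar A$ is exponentially small, (19) follows.

#### 3. Instability of the descending parts

**Result 3. A negative slope implies instability.** *Let $\kappa$ be large, $\alpha>0$ small and $\partial_c\gamma<0$. Then Eq. (1), linearized about the fluxon, has a square-summable solution $e^{\lambda t}\psi(x)$ with*

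$$
\lambda=-\frac{\pi w^3}{4\Phi}\,\partial_c\gamma\,[1+o(1)]>0\qquad(\varepsilon,\alpha\to0).
$$

We expand a scalar eigenvalue condition at $\lambda=0$, as in the Evans function method [15]. Let

$$
\mathcal L(\lambda)=(\lambda+c\partial_x)^2+\alpha(\lambda+c\partial_x)-\Delta+V''(\phi).
$$

For $\lambda$ in a fixed small disc, the system

$$
\mathcal L(\lambda)\psi=\Xi(\lambda)\,[V''(s)-V''(\phi)],\qquad(\psi-\phi',\phi_0')=0\tag{25}
$$

is a small perturbation of (20). It defines holomorphic and uniformly bounded functions $\psi(\lambda)\ne0$ and $\Xi(\lambda)$, which are real for real $\lambda$.

At $\lambda=0$ we have $\psi=\phi'$ and $\Xi=0$. Comparing the $\lambda$-derivative of (25) with the $c$-derivative of (2) gives $\Xi'(0)=s_c=\partial_c\gamma/V''(s)$.

As $\varepsilon,\alpha\to0$, the solution of (25) tends to its continuum counterpart, because the latter solves (25) with a residual that tends to zero. In the continuum, $\psi=\phi_0'+\lambda\,\partial_c\phi_0+O(\lambda^2)$. Pairing the terms of order $\lambda^2$ with $\phi_0'$ gives

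$$
2\pi\,\Xi''(0)\to\partial_c\big[c(\phi_0',\phi_0')\big]=16\Phi/w^3 .
$$

Since $\Xi'(0)\to0$, the function $\Xi(\lambda)/\lambda$ has a real zero of the stated size.

It remains to show that $\psi$ decays behind the fluxon. Let $\mathcal L_\infty$ be $\mathcal L(\lambda)$ with $V''(\phi)$ replaced by $V''(s)$. The two zeros of its symbol in $|\operatorname{Im}k|\le\frac18$ have

$$
\operatorname{Im}k=\frac{c(2\lambda+\alpha)}{2h}[1+o(1)]>0 .
$$

So $\mathcal L_\infty^{-1}$ is the same bounded convolution in the weighted space and in $L^2$. We have $\psi=\mathcal L_\infty^{-1}W\psi$, where $W=V''(s)-V''(\phi)\to0$ as $x\to+\infty$. Split $W\psi$ at a large $x=X$. The part $x<X$ belongs to both spaces, and the part $x>X$ defines a contraction in both. Hence $\psi\in L^2$, then $\psi\in H^2$, and its lattice values are square-summable.

#### 4. The voltage gaps

Fix $\eta>0$. For a sliding velocity $c_j$ define the damping scale

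$$
\alpha_j=\frac{2\pi^2\kappa\,w^7S^2|\tau'|}{\Phi h}\,e^{-\pi\tau}\bigg|_{c=c_j}
$$

and the function

$$
M(\theta)=e^{-\pi\theta/R}\sin\theta\,(2R\cos\theta-\pi\sin\theta).
$$

On $|\theta|\le\pi/2$ it is positive exactly for $0<\theta<\theta_R=\arctan(2R/\pi)$. There it is proportional to $e^{-\pi\theta/R}\sin\theta\sin(\theta_R-\theta)$, which is strictly log-concave. So it has a single maximum $M_*$ on that interval.

Call the interval between the midpoints from $c_j$ to its two neighbours the *cell* of $c_j$. We consider cells contained in $I$.

**Result 4. Threshold and edges of the gaps.** *Fix $\nu\in(0,1)$ and let $\kappa$ be large.*

*(a) If $(1+\nu)M_*\alpha_j\le\alpha\le\alpha_0$, the CVC is strictly increasing in the cell of $c_j$.*

*(b) If $0<\alpha\le(1-\nu)M_*\alpha_j$, the cell contains a maximal interval $(c_j^-,c_j^+)$ of negative slope, on which every fluxon is linearly unstable. Uniformly in $j$ and $\alpha$,*

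$$
c_j-c_j^\pm=\frac{\theta_\pm}{R\,|\tau'(c_j)|}\,[1+o(1)]\qquad(\kappa\to\infty),\tag{26}
$$

*where $0<\theta_+<\theta_-<\theta_R$ are the roots of $M(\theta)=\alpha/\alpha_j$.*

To prove this, put $\theta=R[\tau(c)-\tau(c_j)]$. The cell is then $|\theta|\le\pi/2+o(1)$. Integrating the second formula in (6) from the exact zero $c_j$ gives

$$
A=\pm\bar A(c_j)\big[e^{-\pi\theta/2R}\sin\theta+o(1)\,\theta\big].
$$

Equation (19) becomes

$$
\partial_c\gamma=\frac{4\Phi}{\pi w^3}\Big\{\alpha\,[1+O(\alpha+\varepsilon)]-\alpha_j\,[M(\theta)+o(1)\,\theta]\Big\}.\tag{27}
$$

Since $\alpha_j\to0$, part (a) follows. In case (b), $|M'|$ is bounded below at both roots, and $\theta_+$ is comparable to $\alpha/\alpha_j$. The error in the braces is $o(\alpha+\alpha_j|\theta|)$. It therefore moves each change of sign by $o(\theta_\pm)$, which is (26). Instability follows from Result 3.

For $\alpha\ll\alpha_j$, Eq. (26) reduces to

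$$
c_j-c_j^+\simeq\frac{\alpha}{2R^2|\tau'|\,\alpha_j},\qquad
c_j-c_j^-\simeq\frac{\arctan(2R/\pi)}{R\,|\tau'|}.
$$

Because (26) is uniform in $\alpha$, the upper edge tends to $c_j$ at a linear rate when $\alpha\to0$ at fixed large $\kappa$. Neighbouring sliding velocities are a distance $\pi/(R|\tau'|)$ apart. At small damping the gaps thus occupy asymptotically the fraction $\pi^{-1}\arctan(2R/\pi)$ of the velocity range.

## V. Discussion and conclusions

The link between sliding velocities and voltage gaps, observed numerically in [5], has been proved and made quantitative for strong coupling. By (6) and (18), the leading form of the CVC is

$$
\gamma\simeq\frac{4\Phi\alpha c}{\pi w}+\frac{8\pi\kappa\,w^4S^2}{h}\,e^{-\pi\tau}\cos^2R\tau .
$$

The radiative term has exact zeros, and their number is of order $\sqrt\kappa$. Their positions (7) confirm the formal rule of [7] for an advance-delay equation. Under each zero an interval of unstable fluxons opens when the damping falls below $M_*\alpha_j[1+o(1)]$. The detuning of its upper edge, which was tabulated in [5], vanishes in proportion to $\alpha$. Its lower edge stays within the same cell.

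The scope of the proof is limited in four ways.

- The coupling must be large, and $\kappa_0$ has not been estimated. The values $\kappa\le1$ simulated in [5] are not covered, nor are velocities $c\le c_*$.
- The array is infinite, so the resonant steps of a short ring are absent.
- Uniqueness, the count of sliding velocities and their absence for $\eta\le C_-/\kappa$ refer to fluxons close to the continuum kink.
- Stability of the ascending parts of the CVC has not been proved. An observed gap may therefore be wider than the interval (26).
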